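\documentclass{amsart}
\usepackage{amssymb, mathtools, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\PP{\mathbb{P}} \newcommand\GG{\mathbb{G}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}} \newcommand\FF{\mathbb{F}} \renewcommand\AA{\mathbb{A}}
\newcommand\cM{\mathscr{M}} \newcommand\cQ{\mathscr{Q}} \newcommand\cU{\mathscr{U}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\PGL{\mathrm{PGL}}
\renewcommand\H{\operatorname{H}} \newcommand\br{\operatorname{Br}}
\newcommand\Hom{\operatorname{Hom}} \newcommand\diag{\operatorname{diag}}
\newcommand\tN{\tilde{N}} \newcommand\tM{\tilde{M}} \newcommand\tC{\tilde{C}}
\renewcommand\epsilon{\varepsilon}

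\begin{document}

\title[Neutral representations in dimension $4$]{Neutral representations in dimension $4$, and in dimension $3$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A faithful representation of a finite group is \emph{neutral} if every gerbe carrying a twisted form of it has a rational point. Bresciani and Yang classified the neutral representations of dimension $\le 3$ in characteristic $0$.

We settle dimension $4$, over every base field of characteristic $0$. Outside two explicit families, a finite subgroup of $\mathrm{GL}_4$ is neutral if and only if each of its linear characters extends to its stabilizer in the semilinear normalizer. For each of the two families we give a separate necessary and sufficient condition. We also remove the hypothesis on the characteristic in dimension $3$, where a new family of non-neutral groups appears.
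\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k_0$ be a perfect field and $K$ an algebraic closure. Unless otherwise stated, fields are extensions of $k_0$. We write $\Gamma_k$ for the absolute Galois group of $k$.

Let $j:G\hookrightarrow \GL_n(K)$ be a finite subgroup. A \emph{$j$-gerbe} is a gerbe over a field $k$, together with a vector bundle which becomes isomorphic to $[\AA^n/G]\to BG$ over $\bar k$. The group $G$ is \emph{neutral} if every $j$-gerbe is neutral, that is, has a rational point. We always assume that the Galois conjugates of $G$ are conjugate to $G$ in $\GL_n(K)$. This costs no generality \cite[Lemma 3.1]{BY}.

The notion was introduced by G. Bresciani, A. Vistoli and T. Yang \cite{BVY}, building on \cite{BV}, as a tool for proving that a variety is defined over its field of moduli. Neutral groups are known in dimension $2$ in all characteristics, by \cite{Br} and \cite[Theorem 1.4]{BY}. The main theorem of \cite{BY} treats dimension $3$. To state it, let $H_1\simeq C_3^2$ be the subgroup of $\PGL_3(K)$ generated by $\diag(1,\zeta_3,\zeta_3^2)$ and a cyclic permutation of the coordinates. Let $H_2=H_1\rtimes C_2$ and $H_3=H_1\rtimes C_4$ inside its normalizer $H_1\rtimes\SL_2(\FF_3)$.

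\begin{theorem}[{\cite[Theorem 1.5]{BY}}]\label{thm:BY}
In characteristic $0$, the non-neutral finite subgroups of $\GL_3(K)$ are, up to conjugation, the following.
\begin{itemize}
\item[(i)] The inverse image in $\{\det^c=1\}$ of the subgroup of $\PGL_3(K)$ generated by $\diag(\zeta_a,1,1)$, $\diag(1,\zeta_a,1)$, $\diag(\zeta_{an},\zeta_{an}^d,1)$, where $n\mid d^2-d+1$.
\item[(ii)] The inverse image in $\{(A,t)\in\GL_2\times\GG_m : \det(A)^{c_1}t^{c_2}=1\}$, where $2c_1+c_2\ne0$, of the subgroup of $\PGL_3(K)$ generated by $\diag(\zeta_{2m},\zeta_{2m},1)$, $\diag(\zeta_{2n},\zeta_{2n}^{-1},1)$.
\item[(iii)] The inverse image of $H_2$ in $\{\det^c=1\}$.
\item[(iv)] When $\zeta_3\notin k_0$, the inverse image of $H_3$ in $\{\det^c=1\}$.
\end{itemize}
Here $a,c,d,m,n$ are positive integers and $c_1,c_2\in\ZZ$.
\end{theorem}

We extend this result in two directions: to dimension $4$, and to positive characteristic.

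\subsection{The extension property}

Regard $\GL_n(K)\rtimes\Gamma_{k_0}$ as the group of semilinear automorphisms of $K^n$, and write $\sigma_s$ for the image of an element $s$ in $\Gamma_{k_0}$. The \emph{linear part} of a subgroup is its intersection with $\GL_n(K)$. Let $\tN$ be the normalizer of $G$ in $\GL_n(K)\rtimes\Gamma_{k_0}$, and $N$ its linear part.

\begin{definition}
A \emph{pair} $(A,\tM)$ consists of a subgroup $\tM\subseteq\GL_n(K)\rtimes\Gamma_{k_0}$, with Zariski closed linear part $M$, and a finite subgroup $A\subseteq M$ normal in $\tM$. We require that $\tM$ surjects onto $\Gamma_{k_0}$ and contains an open subgroup of $\Gamma_{k_0}$.

The pair has the \emph{extension property} if every character $\psi:A\to K^*$ extends to a semilinear character of its stabilizer
\[\tM_\psi=\{s\in\tM : \psi(sgs^{-1})=\sigma_s(\psi(g))\text{ for all }g\in A\}.\]
A \emph{semilinear character} is a map $\chi$ to $K^*$ with $\chi(st)=\chi(s)\sigma_s(\chi(t))$, algebraic on the linear part and trivial on an open subgroup of $\Gamma_{k_0}$.

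We say that $G$ has the extension property if $(G,\tN)$ has it.
\end{definition}

This condition involves neither gerbes nor a variable field $k$. If $k_0$ is algebraically closed of characteristic $0$, it just says that every character $\psi$ of $G$ is trivial on $G\cap[N_\psi,N_\psi]$.

\subsection{Neutral representations in dimension $4$}

Two families need a separate statement.

\begin{definition}\label{def:exc}
In characteristic $0$, a finite subgroup $G\subseteq\GL_4(K)$ is \emph{exceptional} if $K^4=W_1\oplus W_2$ with $W_1,W_2$ irreducible of dimension $2$, and one of the following holds.
\begin{itemize}
\item[(I)] $W_1\simeq W_2$ and $-1\in G$.
\item[(II)] $W_1\not\simeq W_2$, some element of $\tN$ exchanges $W_1$ and $W_2$, and for some $m,n\ge1$ the center of $G$ is
\[Z_{m,n}=\{(t_1,t_2)\in\GG_m^2 : (t_1t_2)^m=(t_1/t_2)^n=1\},\]
where $(t_1,t_2)$ acts on $W_i$ as the scalar $t_i$.
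\end{itemize}
\end{definition}

\begin{theorem}\label{thm:A}
Assume $\operatorname{char}k_0=0$. Let $G\subseteq\GL_n(K)$, $n\le4$, be a finite subgroup which is not exceptional. Then $G$ is neutral if and only if it has the extension property.
\end{theorem}

\begin{theorem}\label{thm:B}
Assume $\operatorname{char}k_0=0$, and let $G\subseteq\GL_4(K)$ be exceptional.
\begin{enumerate}
\item In type {\rm(I)}, let $\bar G$ be the image of $G$ in $\PGL(W_1)$. Then $G$ is neutral exactly in the following cases:
\begin{itemize}
\item $\bar G\simeq S_4$;
\item $\bar G\simeq A_5$ and $\sqrt5\in k_0$;
\item $\bar G$ is $A_4$ or dihedral of order divisible by $4$, and $\tN$ acts trivially on the abelianization of $\bar G$.
\end{itemize}
\item In type {\rm(II)}, put $u=(\zeta_{4n},\zeta_{4n}^{-1})$. For $y$ in the finite set $uG$, let $\tC_y$ be the group of elements of $\tN$ preserving each eigenspace of $y$. Then $G$ is neutral if and only if, for some $y\in uG$, we have $\tN=G\tC_y$ and the pair $(G\cap\tC_y,\tC_y)$ has the extension property.
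\end{enumerate}
\end{theorem}

The two theorems cover all finite subgroups of $\GL_4(K)$. The answer is a group-theoretic test, and we do not tabulate the groups which fail it.

Theorem~\ref{thm:A} is false without the exception. For instance, the binary icosahedral group is perfect, so it has the extension property in every representation. Yet the sum of two copies of a $2$-dimensional irreducible representation is neutral only when $\sqrt5\in k_0$.

For irreducible groups the proof gives more. Let $C_2^4\subset\PGL_4(K)$ be the Heisenberg group, whose normalizer is an extension of $S_6$ by $C_2^4$. Take the inverse images of the subgroups $C_5\rtimes C_2$ and $C_3^2\rtimes C_2$ of $S_6$, where $C_2$ acts by inversion. Up to scalars, the first preserves a unique alternating form and the second a unique symmetric form. Let $G_{320}\subset\mathrm{Sp}_4(K)$ and $G_{576}\subset\mathrm{O}_4(K)$ be their inverse images in the isometry groups; the subscripts are the orders.

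\begin{corollary}\label{cor:irr}
Assume $\operatorname{char}k_0=0$. Let $G\subseteq\GL_4(K)$ be finite and irreducible, with no abelian normal subgroup of index $4$. Then $G$ is not neutral if and only if, for some $c\ge1$, either $G$ is conjugate to $\mu_{2c}G_{576}$, or $\sqrt{-1}\notin k_0$ and $G$ is conjugate to $\mu_{2c}G_{320}$.
\end{corollary}

\subsection{Dimension $3$ in positive characteristic}

In characteristic $p$, a \emph{tame group of type} (i), \dots, (iv) is the reduction modulo $p$ of a group of that type in Theorem~\ref{thm:BY} whose order is prime to $p$. Type (iv) still requires $\zeta_3\notin k_0$.

\begin{theorem}\label{thm:C}
Assume $\operatorname{char}k_0=p>0$, and let $G\subseteq\GL_3(K)$ be finite. The following are equivalent.
\begin{enumerate}
\item $G$ is not neutral.
\item $G$ does not have the extension property.
\item Up to conjugation, one of the following holds.
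\begin{itemize}
\item $G$ is a tame group of type {\rm(i)}, {\rm(ii)}, {\rm(iii)} or {\rm(iv)}.
\item $\tN$ stabilizes no complete flag, and $G$ or its transpose has the form $P\rtimes D$. Here $D$ is a tame group of type {\rm(ii)} and $P\neq1$ is a group of matrices $\left(\begin{smallmatrix}1&0&*\\0&1&*\\0&0&1\end{smallmatrix}\right)$.
\end{itemize}
\end{enumerate}
\end{theorem}

The second case has no counterpart in characteristic $0$. It occurs for every odd $p$, the simplest example being the group $\FF_p^2\rtimes\{\pm1\}$ of affine transformations of the plane. It does not occur for $p=2$.

\subsection{Applications}

For a tame group without pseudo-reflections, neutrality over all fields is equivalent to the singularity $\AA^n/G$ being of type $\mathrm R$ \cite[Theorem 3.2]{BVY}. Our results therefore characterize the tame quotient singularities of type $\mathrm R$ in dimension $4$ and characteristic $0$, and in dimension $3$ and any characteristic. They also give descent to the field of moduli for pointed fourfolds whose finite automorphism group acts neutrally on the tangent space, as in \cite[Example 1.2]{BY}.

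\subsection{Related work}

The group $\tN$ and its gerbe come from \cite{BY}. Descent of characters to line bundles is used in \cite[\S6]{BVY} to obtain sufficient conditions for diagonalizable groups, and character lattices are used in \cite[Theorem 1.6]{BY}. The Brauer classes of \S\ref{sect:brauer} form the Amitsur subgroup studied in \cite{Li}. The Frattini argument for gerbes goes back to Springer \cite{Sp}.

Quotients of quadric surfaces over non-closed fields are studied in \cite{Tr}, and quotients of $\PP^3$ in \cite{Pr}, in both cases with a view to rationality. The unirationality of forms of the Segre cubic is a case of \cite{FR}. The dependence on $\sqrt{-1}$ in Corollary~\ref{cor:irr} has the same origin as in Yang's classification of the neutral subgroups of $S_5$ \cite{Ya}.

\subsection{Structure of the paper}

Section~\ref{sect:previous} collects known facts. Section~\ref{sect:ext} shows that the extension property is necessary in every dimension, and interprets it in terms of Brauer groups. Section~\ref{sect:surf} treats the cases which reduce to surfaces. Sections~\ref{sect:red} and \ref{sect:irr} prove Theorem~\ref{thm:A} for reducible and irreducible groups. Sections~\ref{sect:exc} and \ref{sect:p} prove Theorems~\ref{thm:B} and \ref{thm:C}.

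\subsection{Notations and conventions}

We write $\zeta_n$ for a primitive $n$-th root of unity, $C_n$ for the cyclic group of order $n$, and $D_n$ for the dihedral group of order $2n$. The Klein group $D_2$ counts as dihedral. From \S\ref{sect:points} to the end of Section~\ref{sect:exc} the characteristic is $0$, except in \S\ref{sect:generic}.

\section{Previous results}\label{sect:previous}

\subsection{Gerbes as group extensions}

Fix an embedding of $K$ in a separable closure $k^s$ of $k$. A finite \'etale gerbe over $k$ with a $k^s$-point amounts to an extension of profinite groups
\[1\to G\to E\to\Gamma_k\to1.\]
It is neutral if and only if the extension splits. Its vector bundles are the continuous semilinear representations of $E$ over $k^s$. We simply call $E$ a gerbe, and $G$ its linear part.

By the Noether--Deuring theorem, a $j$-gerbe is then a subgroup $E\subseteq\GL_n(k^s)\rtimes\Gamma_k$ with linear part $G$, which surjects onto $\Gamma_k$ and contains an open subgroup of $\Gamma_k$. We write $V=(k^s)^n$, and say that $E$ has rank $n$. If $E$ acts semilinearly and continuously on a quasi-projective variety $Y$, then $Y/G$ descends to a $k$-variety, denoted $Y/E$.

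A \emph{subgerbe} is an open subgroup $E'\subseteq E$ with $GE'=E$. If a subgerbe is neutral, so is $E$. We use the Frattini argument throughout: \emph{if $E$ acts on a finite set on which $G$ is transitive, the stabilizer of a point is a subgerbe.} For example, the normalizer of a Sylow subgroup of $G$ is a subgerbe.

\subsection{Diagonal groups}\label{sect:diag}

Suppose that $G$ is diagonal and $E$ permutes the coordinate lines. This can be arranged whenever $G$ is diagonalizable, because the centralizer of $G$ descends to a reductive $k$-group, which has a maximal torus over $k$.

Let $\Lambda\subseteq\ZZ^n$ be the lattice of characters of $\GG_m^n$ trivial on $G$, and $\bar\Lambda$ the sublattice of vectors with sum $0$. Let $O\subset V$ be the complement of the coordinate hyperplanes. Then $O/E$ is a torsor under the $k$-torus with character lattice $\Lambda$, where $\Gamma_k$ acts by permuting the coordinates. Likewise, $\PP(V)/E$ is birational to a torsor under the torus with lattice $\bar\Lambda$.

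If $O/E$ has a rational point then $E$ is neutral, and the converse holds for infinite $k$. A torus is \emph{quasi-trivial} if its lattice has a basis permuted by $\Gamma_k$; all its torsors are then trivial. Recall also that every $C_2$-lattice is a direct sum of copies of the trivial, sign and regular lattices.

\begin{theorem}[{Voskresenski\u\i\ \cite[\S4]{Vo}}]\label{thm:vosk}
Tori of dimension $\le2$ are rational. Every rational torus $T$ fits in an exact sequence $1\to P_1\to P_0\to T\to1$ with $P_0,P_1$ quasi-trivial.
\end{theorem}

\subsection{Rational points}\label{sect:points}

Call a geometrically integral $k$-variety \emph{soluble} if a smooth projective model of it has a $k$-point. By the Lang--Nishimura theorem, this is a stable birational invariant. It passes from $X$ to $X'$ along any rational map $X\dashrightarrow X'$ whose image meets the smooth locus. This includes dominant maps, and inclusions of prime divisors in normal varieties.

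Suppose $V=V_1\oplus\dots\oplus V_r$, where $G$ preserves each summand and $E$ permutes them. The generic fibre of
\begin{equation}\label{eq:fib}
V/E\dashrightarrow(\PP(V_1)\times\dots\times\PP(V_r))/E
\end{equation}
is a torsor under a form of $\GG_m^r/(G\cap\GG_m^r)$. If this torus is quasi-trivial, for instance if $E$ preserves each summand, the two sides are stably birational.

\begin{lemma}[{\cite[Lemma 3.9]{BY}}]\label{lem:sol}
A $j$-gerbe $E$ is neutral if and only if $\PP(V)/E$, or equivalently $V/E$, is soluble.
\end{lemma}

\begin{lemma}[{cf. \cite[Theorem 5.2]{BY}}]\label{lem:P1}
If a gerbe $E$ acts on $\PP^1$ and its linear part acts through a non-cyclic group, then $\PP^1/E\simeq\PP^1_k$.
\end{lemma}

\begin{proof}
The three branch points form a divisor of odd degree on the conic $\PP^1/E$.
\end{proof}

\section{The extension property}\label{sect:ext}

\subsection{The generic gerbe}\label{sect:generic}

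Here the characteristic is arbitrary.

\begin{definition}
A gerbe $E$ is \emph{unobstructed} if every character $\psi$ of its linear part extends to a continuous semilinear character of its stabilizer $E_\psi$.
\end{definition}

A neutral gerbe is unobstructed: extend $\psi$ by $1$ on a splitting.

Let $(A,\tM)$ be a pair. The group $\tM$ descends $\GL_n/M$ to a homogeneous space of $\GL_n$ over $k_0$. Its quotient stack by $\GL_n$ is a gerbe $\cM$ with group $M$, whose line bundles correspond to the semilinear characters of $\tM$. Let $\cM\to\cQ$ be the rigidification along $A$, corresponding to $\tM\to\tM/A$.

We call the fibres of $\cM\to\cQ$ over field-valued points the \emph{gerbes of the pair}. Concretely, they are the gerbes with linear part $A$ contained in
\[\tM_k=\{(ma,\sigma) : m\in M(k^s),\ \sigma\in\Gamma_k,\ (a,\sigma|_K)\in\tM\}.\]
In particular, the gerbes of $(G,\tN)$ are the $j$-gerbes.

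Choose a vector bundle $\cU\to\cQ$ which is generically a scheme, such as a large multiple of a faithful bundle. The \emph{generic gerbe} of the pair is the fibre of $\cM\to\cQ$ over the generic point of $\cU$.

\begin{proposition}\label{prop:generic}
Let $E$ be the generic gerbe of a pair $(A,\tM)$.
\begin{enumerate}
\item Suppose that $\tM/AM^\circ$ acts continuously on a finite set. Then $E$ has the same orbits as $\tM$.
\item If the pair has the extension property, all its gerbes are unobstructed.
\item If $E$ is unobstructed, the pair has the extension property.
\end{enumerate}
In particular, every neutral subgroup of $\GL_n(K)$ has the extension property.
\end{proposition}

\begin{proof}
An orbit of $\tM$ defines a connected finite \'etale cover of $\cQ$. Its pullback to $\cU$ is smooth and connected, so it has connected generic fibre. This proves (1).

In particular, the orbit of a character $\psi$ of $A$ defines covers $\cQ_\psi\to\cQ$ and $\cM_\psi\to\cM$, where $\cM_\psi$ is the gerbe of $\tM_\psi$. An extension of $\psi$ is a line bundle on $\cM_\psi$ on which $A$ acts by $\psi$. Pulling it back gives (2).

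For (3), note that $E_\psi$ is the generic fibre of $\cU\times_\cQ\cM_\psi\to\cU\times_\cQ\cQ_\psi$. An extension of $\psi$ to $E_\psi$ is a line bundle on this fibre. It spreads out to an open substack, and then extends to the smooth stack $\cU\times_\cQ\cM_\psi$. The character by which $A$ acts on its fibres is locally constant, so it equals $\psi$ everywhere. Now restrict to the zero section $\cM_\psi$.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $G$ be diagonal, with lattice $\Lambda$ as in \S\ref{sect:diag}. If $G$ has the extension property, then $\H^1(S,\Lambda)=0$ for every subgroup $S\subseteq S_n$ preserving $\Lambda$.
\end{lemma}

\begin{proof}
An $S$-invariant character of $G$ extends to $\GG_m^n\rtimes S\subseteq N$. Hence $(\ZZ^n)^S\to(\ZZ^n/\Lambda)^S$ is surjective. Since $\H^1(S,\ZZ^n)=0$, the claim follows.
\end{proof}

\subsection{Brauer classes}\label{sect:brauer}

\begin{definition}
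A geometrically integral $k$-variety $X$ is \emph{unobstructed} if $\br(k')\to\br(k'(X))$ is injective for every finite extension $k'/k$. It is \emph{good} if it is either soluble or obstructed. A $j$-gerbe $E$ is good if $V/E$ is.
\end{definition}

These are stable birational invariants. A variety dominating a non-split conic is obstructed, so conics are good. A variety which becomes soluble over two extensions of coprime degrees is unobstructed, by restriction and corestriction.

\begin{lemma}\label{lem:unob}
A $j$-gerbe $E$ is unobstructed if and only if $X=V/E$ is. In particular, a good unobstructed $j$-gerbe is neutral.
\end{lemma}

\begin{proof}
Let $E'\subseteq E$ be the inverse image of $\Gamma_{k'}$. By the exact sequence
\[\H^1(E',\bar k^*)\to\Hom(G,\bar k^*)^{E'}\to\br(k')\to\H^2(E',\bar k^*),\]
$E$ is unobstructed if and only if the last map is injective for all $k'$.

Now $\bar k(V)/k'(X)$ is Galois with group $E'$. Moreover $\bar k(V)^*/\bar k^*$ is the group of divisors of $V$, a permutation module, so its $\H^1$ vanishes. Hence $\H^2(E',\bar k^*)\subseteq\H^2(E',\bar k(V)^*)\subseteq\br(k'(X))$.
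\end{proof}

\begin{lemma}\label{lem:tori}
If $X$ is unobstructed and $T$ is a rational torus, then $\H^1(k,T)\to\H^1(k(X),T)$ is injective. In particular, torsors under rational tori are good.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vosk}, $\H^1(k,T)$ embeds in $\H^2(k,P_1)$, which is a product of Brauer groups of finite extensions of $k$. For the last claim, note that a torsor becomes trivial over its own function field.
\end{proof}

\section{Twisted quotients of surfaces}\label{sect:surf}

\subsection{The quadric}

Let a gerbe $E$ act on $\Sigma=\PP^1\times\PP^1$. Assume that its linear part acts through a subgroup $\bar G\subset\PGL_2\times\PGL_2$; other elements of $E$ may exchange the factors. Let $G_1,G_2$ be the projections of $\bar G$, and let $R_1,R_2$ be its intersections with the two factors. Put
\[\Delta=\bar G/(R_1\times R_2)\simeq G_1/R_1\simeq G_2/R_2.\]

\begin{proposition}\label{prop:quadric}
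\begin{enumerate}
\item The surface $\Sigma/E$ is good.
\item Assume that $E$ preserves both factors and that $G_1,G_2$ are non-cyclic. If $\Sigma/E$ is not soluble, then $R_1,R_2$ are cyclic and $|\Delta|=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Replacing $\Sigma$ with $\Sigma/(R_1\times R_2)$, we may assume that $\bar G=\Delta$ acts faithfully on both factors.

\emph{$\Delta$ cyclic.} The group $E$ normalizes a maximal torus of $\PGL_2\times\PGL_2$ containing $\Delta$. Indeed, there is only one such torus if $\Delta\ne1$, and if $\Delta=1$ we choose one defined over $k$. Its open orbit gives an open subset of $\Sigma/E$ which is a torsor under a $2$-dimensional torus. Apply Lemma~\ref{lem:tori}.

\emph{$\Delta=D_n$ with $n>2$.} The subgroup $C_n$ is characteristic. As above, $\Sigma/C_n$ contains an $E$-stable open subset isomorphic to $\GG_m^2$. The group $E$ acts on its character lattice through a finite $2$-group, and $\Delta/C_n$ acts as $-1$. Every finite $2$-subgroup of $\GL_2(\ZZ)$ is conjugate to a group of signed permutation matrices. Hence the action extends to a new compactification $\PP^1\times\PP^1$, and we are in the cyclic case.

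\emph{$\Delta=D_2$.} We may identify $\Sigma$ with the quadric $\sum x_i^2=0$ in $\PP^3$, with $\Delta$ acting by even sign changes. Then $\Sigma/\Delta$ is the double cover $w^2=y_1y_2y_3y_4$ of the plane $\sum y_i=0$. Its minimal resolution is a weak del Pezzo surface of degree $2$, whose $(-2)$-curves lie over the six nodes. The ramification locus gives a Galois-stable set of four disjoint $(-1)$-curves, and every $(-2)$-curve meets two of them. Contracting these four curves therefore gives a del Pezzo surface of degree $6$ over $k$. The complement of its six lines is a torsor under a $2$-dimensional torus.

\emph{$\Delta=A_4,S_4,A_5$.} We show that $\Sigma/E$ is soluble. For $A_5$, pass to the normalizer of a Sylow $2$-subgroup; this replaces $\Delta$ with $A_4$. Each of $A_4$, $S_4$ has a single faithful action on $\PP^1$ up to isomorphism, and has trivial centralizer in $\PGL_2$. So there is exactly one $\Delta$-equivariant isomorphism between the two factors. Its graph is $E$-stable, and the image of the graph in $\Sigma/E$ is soluble by Lemma~\ref{lem:P1}.

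(2) By Lemma~\ref{lem:P1}, the first projection maps $\Sigma/E$ onto $\PP^1_k$. The fibre over a general $k$-point is a conic $\PP^1/E'$, where the linear part of $E'$ acts through $R_2$. Hence $\Sigma/E$ is soluble over an extension of degree $\le2$. If $R_2$ is non-cyclic it is soluble over $k$, and by symmetry the same holds for $R_1$.

Assume that both $R_i$ are cyclic and $|\Delta|\neq2$. Then $\Delta$ is non-cyclic, and by the last case of (1) we may assume $\Delta=D_n$, $n\ge2$. Again divide by $R_1\times R_2$. After an extension of degree $1$ or $3$, $E$ normalizes a subgroup $C_n\subset\Delta$.

Let $E'$ be the stabilizer of a fixed point of $C_n$ on the first factor; it is a subgerbe. Then $\Sigma/E'$ is birational to a torsor under a form of $\GG_m^2/C_n$, and Galois acts on characters by $(a,b)\mapsto(a,\pm b)$. If the minus sign does not occur, the torus is split. If it does, then $n=2$, because $C_n$ is faithful on both factors. The lattice then has the permutation basis $(1,1),(1,-1)$.

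Thus $\Sigma/E$ is also soluble over an extension of odd degree. It is therefore unobstructed, hence soluble by (1).
\end{proof}

\subsection{The plane}

\begin{proposition}\label{prop:rank3}
Every gerbe of rank $\le3$ is good.
\end{proposition}

\begin{proof}
In rank $\le2$, $\PP(V)/E$ is a point or a conic. In rank $3$ with $G$ abelian, it is birational to a torsor under a $2$-dimensional torus. By Theorem~\ref{thm:BY}, applied with base field $k$, it remains to treat the case where $G$ has projective image $H_2$ or $H_3$. Assume that $X=V/E$ is unobstructed.

Let $G'\subset G$ be the inverse image of $H_1$. The group $A=G/G'$ is cyclic of order $2$ or $4$, and $E/G'$ defines a class $\alpha\in\H^2(k,A)$. This class vanishes over $k(X)$, because the Galois group of $k(X)$ maps to $E$.

The Galois module $A$ is a twist of $\mu_2$ or $\mu_4$ by a quadratic \'etale algebra $k'$. So it embeds in the quasi-trivial torus $T=\mathrm R_{k'/k}\GG_m$. Since $X$ is unobstructed, $\alpha$ maps to $0$ in $\H^2(k,T)=\br(k')$. Hence $\alpha=\partial x$ with $x\in\H^1(k,T/A)$. The map $\partial$ is injective over every field, so $x$ vanishes over $k(X)$. By Lemma~\ref{lem:tori}, $x=0$.

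Thus $E/G'$ splits, and $E$ has a subgerbe with linear part $G'$. It is neutral by Theorem~\ref{thm:BY}.
\end{proof}

\begin{corollary}\label{cor:split}
A gerbe $E$ of rank $4$ is good if $V$ is the direct sum of two non-zero $E$-stable subspaces.
\end{corollary}

\begin{proof}
By \eqref{eq:fib}, $V/E$ is stably birational to $(\PP^1\times\PP^1)/E$, or to $V_1/E$ with $\dim V_1=3$. Apply Proposition~\ref{prop:quadric} or \ref{prop:rank3}.
\end{proof}

\section{Reducible subgroups of $\GL_4$}\label{sect:red}

The necessity in Theorem~\ref{thm:A} is part of Proposition~\ref{prop:generic}. For the converse, assume that $G$ has the extension property, and let $E$ be a $j$-gerbe. It is unobstructed, and remains so over finite extensions. We must show that it is neutral, or equivalently good. For $n\le3$ this is Proposition~\ref{prop:rank3}. In this section $n=4$ and $G$ is reducible and not exceptional.

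\subsection{Non-abelian groups}

If the irreducible constituents of $G$ have dimensions $(3,1)$ or $(2,1,1)$, Corollary~\ref{cor:split} applies.

Suppose they have dimensions $(2,2)$. A maximal $k$-torus of the centralizer of $G$ gives a decomposition $V=W_1\oplus W_2$ into $G$-stable planes permuted by $E$. By Corollary~\ref{cor:split}, we may assume that $E$ exchanges them.

Let $Z=G\cap\GG_m^2$ be the center of $G$. The character lattice of $\GG_m^2/Z$ is stable under the exchange of the coordinates. If it is a permutation lattice, $E$ is good by \eqref{eq:fib} and Proposition~\ref{prop:quadric}. Otherwise it is $\ZZ(m,m)\oplus\ZZ(n,-n)$ for some $m,n\geq 1$. Then $Z=Z_{m,n}$, which contains $-1$, and $G$ is exceptional.

\subsection{Abelian groups}

Use the notation of \S\ref{sect:diag}. Let $S\subseteq S_4$ be the image of $\Gamma_k$, and let $x$ be the class of the torsor $O/E$. We show that $x=0$. By restriction and corestriction, we may assume that $S$ has prime power order. If $S$ is intransitive, Corollary~\ref{cor:split} applies.

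Otherwise $S$ is a transitive $2$-group. Put $R=S$ if $|S|=4$, and let $R$ be the transitive Klein subgroup if $|S|=8$. Then $\Lambda\otimes\QQ$ is the regular representation of $R$. Write $\Lambda'=\Lambda\otimes\ZZ_{(2)}$.

A $C_2$-lattice which is rationally free and has trivial $\H^1$ is free. Let $c\in R$ be an involution. By Lemma~\ref{lem:H1}, this applies to $\Lambda$ over $\langle c\rangle$, and to $\Lambda^c$ over $R/\langle c\rangle$. Hence $\H^i(R,\Lambda)=0$ for all $i>0$. So $\Lambda$ is projective over $\ZZ[R]$ \cite[Chapter IX]{SeL}, and $\Lambda'$ is free over $\ZZ_{(2)}[R]$ on one generator $f$.

If $|S|=8$, write $S=R\rtimes\langle s\rangle$ with $s$ a transposition. We claim that $f$ can be chosen $s$-invariant. Identify $\Lambda\otimes\QQ$ with the ring $\QQ[R]\simeq\QQ^4$, so that the first factor is the trivial character and $s$ exchanges the last two factors. Then $s(f)=(1,1,\lambda,\lambda^{-1})f$ with $\lambda=f_4/f_3$. Since $s(f)$ is also a generator, $\lambda\in\ZZ_{(2)}^*$. The element
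\[v=(1,\lambda,\lambda,1)=\tfrac{1+\lambda}2+\tfrac{1-\lambda}2\,(1,-1,-1,1)\]
is a unit of $\ZZ_{(2)}[R]$, and $vf$ is $s$-invariant. This proves the claim.

In either case, the $R$-orbit of an odd multiple of $f$ spans a permutation $S$-lattice of odd index in $\Lambda$. Hence $x$ has odd order. It is also killed by $|S|$, so $x=0$.

\section{Irreducible subgroups of $\GL_4$}\label{sect:irr}

The next proposition completes the proof of Theorem~\ref{thm:A}. Write $\bar G$ for the image of $G$ in $\PGL_4$.

\begin{proposition}\label{prop:irr}
Let $G\subseteq\GL_4(K)$ be irreducible and not neutral. Then $G$ does not have the extension property. Moreover, either $G$ has an abelian normal subgroup of index $4$, or $\bar G$ is conjugate to the image of $G_{320}$ or $G_{576}$.
\end{proposition}

Fix a non-neutral $j$-gerbe $E$. No subgerbe of $E$ is neutral. For the first claim, it suffices to find an obstructed $j$-gerbe. We argue according to the decompositions of $V$ whose summands are permuted by $E$. Since $G$ is irreducible, it is transitive on the summands.

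\subsection{Two planes}

Assume that $E$ permutes two planes with $V=W_1\oplus W_2$. Let $E_0$ be the subgerbe preserving both, and $G_0$ its linear part. Each $W_i$ is irreducible under $G_0$, and $\Sigma/E_0$ is not soluble, where $\Sigma=\PP(W_1)\times\PP(W_2)$.

By Proposition~\ref{prop:quadric}(2) applied to $E_0$, the groups $R_1,R_2$ are cyclic and $|\Delta|=2$. Hence $G_i$ is dihedral, and $R_1\simeq R_2$ is non-trivial. The inverse image $D\subset G_0$ of $R_1\times R_2$ is diagonalizable, normal in $E$, and of index $4$ in $G$. This proves the second claim in this case. The group $E$ permutes the four lines given by the fixed points of $R_1$ and $R_2$, and we take them as coordinate lines.

\subsubsection{Coordinates on the quadric}

Choose coordinates $x$ on $\PP(W_1)/R_1$ and $y$ on $\PP(W_2)/R_2$ such that the branch points are $0,\infty$ and $\Delta$ acts by $(1/x,1/y)$. An automorphism of $\PP^1$ which preserves $\{0,\infty\}$ and commutes with $x\mapsto1/x$ lies in the Klein group $B=\{x\mapsto\pm x^{\pm1}\}$. So $E$ acts on $(x,y)$ through $(B\wr C_2)\times\Gamma_k$.

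Fix $g\in G\setminus G_0$. After changing $y$ by an element of $B$, we have $g(x,y)=(y,b(x))$ with $b\in B$. As $g^2$ acts through $\Delta$, either $b(x)=x$ or $b(x)=1/x$.

Suppose that $s\in E_0$ acts as $(b_1,b_2)\sigma_s$. Its commutator with $g$ acts as $(b_1b_2,b_1b_2)$, which must lie in $\Delta$. Hence, modulo $\Delta$, the element $(b_1,b_2)$ lies in the group generated by
\[\tau_2(x,y)=(-x,-y),\qquad\tau_3(x,y)=(x,1/y).\]
Put $\xi=\frac{x-1}{x+1}$ and $\eta=\frac{y-1}{y+1}$. The functions $\beta=\xi\eta$ and $q=\xi/\eta$ generate the function field of $\Sigma/G_0$. Both are inverted by $\tau_2$, and both change sign under $\tau_3$. Therefore $\Sigma/E_0$ is birational to $C\times C$ for a conic $C$, which must be non-split.

If $b(x)=x$, then $\beta$ is $G$-invariant. So $V/E$ dominates $C$, and $E$ is obstructed. From now on, assume $g(x,y)=(y,1/x)$. Then $g$ generates $G/D\simeq C_4$.

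\subsubsection{The lattice}

Let $\bar\Lambda\subset\Lambda$ be the lattices of $D$ as in \S\ref{sect:diag}, and let $\bar O=O/\GG_mD$. In additive notation, $\bar\Lambda$ meets the plane spanned by $(1,-1,0,0)$ and $(0,0,1,-1)$ in $\ZZ x\oplus\ZZ y$.

Complete $x,y$ to a basis with $a=a_0+v$, where $a_0\in\QQ(1,1,-1,-1)$ and $v\in\QQ x\oplus\QQ y$. We have $(1+g)a=(1+g)v\in\ZZ x\oplus\ZZ y$, so we may take $v=0$ or $v=(x+y)/2$.

In the second case, the basis $x$, $a_0+(x\pm y)/2$ is permuted by the transposition $(34)$. The stabilizer of the first coordinate line is a subgerbe with linear part $D$, and it permutes the lines through $\langle(34)\rangle$. It is neutral by \S\ref{sect:diag}, a contradiction.

So $v=0$. After scaling $a$, we have coordinates $(a,x,y)$ on $\bar O$ with
\[g(a,x,y)=(1/a,y,1/x).\]
An element $s\in E_0$ acts on the first coordinate by $a\mapsto c\,\sigma_s(a)$ for a constant $c$. Since $s$ normalizes $G$, we have $c=\pm1$. Put $\tau_1(a,x,y)=(-a,x,y)$, and let $\tau_2,\tau_3$ fix $a$. Modulo $g^2$, the element $s$ acts as $\tau_1^{\epsilon_1}\tau_2^{\epsilon_2}\tau_3^{\epsilon_3}\sigma_s$. This defines characters $\epsilon_1,\epsilon_2,\epsilon_3:\Gamma_k\to\FF_2$. Let $\epsilon_0$ describe the action of $\Gamma_k$ on $i=\sqrt{-1}$, and put
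\[\delta_1=\epsilon_1,\qquad\delta_2=\epsilon_2,\qquad\delta_3=\epsilon_0+\epsilon_2+\epsilon_3.\]

\subsubsection{If $\delta_1,\delta_2,\delta_3$ are linearly dependent}

We show that $E$ is good, hence obstructed. Put $\alpha=\frac{a-1}{a+1}$. The function field of $\PP(V)/G_0$ is generated by $\alpha,\beta,q$, and the point $(\alpha,\beta,q)$ is mapped by $g,\tau_1,\tau_2,\tau_3$ respectively to
\[(-\alpha,-\beta,-1/q),\quad(1/\alpha,\beta,q),\quad(\alpha,1/\beta,1/q),\quad(\alpha,-\beta,-q).\]

Suppose that $\delta_1+\delta_2+\delta_3=\epsilon_0+\epsilon_1+\epsilon_3=0$. The four points $(\pm i,e,e)$, $e=\pm1$, form two free orbits of the involution $g$. They are preserved by $\tau_2$, and exchanged by each of $\tau_1$, $\tau_3$ and $i\mapsto-i$. So each orbit gives a smooth rational point of a model of $\PP(V)/E$.

For the other relations, put $\rho=\frac{q-i}{q+i}$. It is mapped to $-\rho$ by $g$, to $-1/\rho$ by $\tau_2$, and to $1/\rho$ by $\tau_3$ and by $i\mapsto-i$. In the coordinates $(\alpha,\beta,\rho)$, we see that $\PP(V)/E$ is birational to a torsor under a form $T$ of $\GG_m^3/\{\pm1\}$. The lattice of $T$ consists of the vectors of $\ZZ^3$ with even sum, and $\Gamma_k$ multiplies the basis vector $e_l$ by $(-1)^{\delta_l}$.

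If some $\delta_l$ is $0$, then $T$ is an extension of a $2$-dimensional torus by $\GG_m$. If two of them agree, say $\delta_1=\delta_2$, the lattice is the direct sum of the submodules $\langle e_1-e_2\rangle$ and $\langle e_2+e_3,e_2-e_3\rangle$. In both cases $T$ is rational, and Lemma~\ref{lem:tori} applies.

\subsubsection{If $\delta_1,\delta_2,\delta_3$ are linearly independent}

We construct a different $j$-gerbe which is obstructed. Complete $a,x,y$ to a basis $w,a,x,y$ of $\Lambda$. Then $w\circ g=fw$, where $f=\lambda a^{n_1}x^{n_2}y^{n_3}$ for a constant $\lambda$.

If $z\in\bar O$ is fixed by $g$, then $g$ acts on the fibre of $O/D\to\bar O$ over $z$ as multiplication by $f(z)$. Taking $z=(1,1,1)$ gives $\lambda^4=1$; write $\lambda^2=(-1)^{n_0}$.

An element $s\in E_0$ conjugates $g$ to $g^{(-1)^{\epsilon_3}}$ modulo $D$, and maps $z$ to $((-1)^{\epsilon_1},(-1)^{\epsilon_2},(-1)^{\epsilon_2})$. Hence $f(sz)=\sigma_s(\lambda)^{(-1)^{\epsilon_3}}$, which means
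\[n_1\epsilon_1+(n_2+n_3)\epsilon_2+n_0(\epsilon_0+\epsilon_3)=0.\]
By independence, $n_1$, $n_2+n_3$ and $n_0$ are even. The first two conditions say that $(n_1,n_2,n_3)\in(g-1)\bar\Lambda$. So, after multiplying $w$ by a monomial in $a,x,y$,
\[g(w,a,x,y)=(\pm w,1/a,y,1/x).\]
In particular, the exponent vector of $w$ is a multiple of $(1,1,1,1)$.

Extend $\tau_1,\tau_2,\tau_3$ to $O/D$ by fixing $w$. The first two are induced by diagonal matrices, and the third by a monomial matrix of type $(34)$. They commute, and they normalize $G/D$. Hence $\tau_1\tau_2$ and $\tau_3$ generate a Klein subgroup $F\subset N(\bar k)/G$.

Let $k'=\bar k(t_1,t_2)$, and let $\Gamma_{k'}\to F$ be given by $\sqrt{t_1},\sqrt{t_2}$. The inverse image of its graph in $N(\bar k)\times\Gamma_{k'}$ is a $j$-gerbe $E'$. The $G$-invariant function $\alpha\beta$ is inverted by $\tau_1\tau_2$ and changes sign under $\tau_3$. So $V/E'$ dominates the conic of the quaternion division algebra $(t_1,t_2)$, and $E'$ is obstructed.

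\subsection{Four lines}

Assume that $E$ permutes four lines spanning $V$. If its image in $S_4$ is a $2$-group, we are in the previous case. Otherwise the image contains $A_4$, and we derive a contradiction.

The image of $G$ is the transitive Klein group, $A_4$ or $S_4$. It acts simply transitively on ordered $r$-tuples of distinct lines, for $r=1,2,3$ respectively. So there is a subgerbe which fixes the first line and whose linear part is the diagonal subgroup $D$ of $G$.

The lattice $\bar\Lambda$ of $D$ is $A_4$-stable. Up to scaling, it is therefore one of the three cubic lattices \cite{Ta}. With $e=e_1+\dots+e_4$, these have bases
\[(e_l-e_1)_{l=2,3,4},\qquad(e_1+e_l-\tfrac12e)_{l=2,3,4},\qquad(e_l-\tfrac14e)_{l=2,3,4}.\]
Each basis is permuted by the stabilizer of $e_1$ in $S_4$. So the subgerbe is neutral by \S\ref{sect:diag}.

\subsection{The primitive case}

Assume now that $E$ permutes the summands of no non-trivial decomposition of $V$. Let $A\subseteq\bar G$ be minimal among the non-trivial subgroups normalized by $E$. It is a product of isomorphic simple groups. By assumption, $V$ is isotypic under the inverse image of $A$.

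If $A$ is reducible, then $V=W\otimes U$ with $\dim W=\dim U=2$, and $A$ acts irreducibly on $\PP(W)$. The group $E$ preserves the divisor $\Sigma=\PP(W)\times\PP(U)$ of $\PP(V)$ and its two factors. The groups $G_1,G_2$ are non-cyclic because $G$ is irreducible, and so is $R_1\supseteq A$. By Proposition~\ref{prop:quadric}(2), $\Sigma/E$ is soluble, a contradiction.

So $A$ is irreducible. If it is abelian, it is the Heisenberg group $C_2^4$. Otherwise $V$ is a tensor product with one factor for each simple factor of $A$, so $A$ is $A_5\times A_5$ or simple.

\subsubsection{$A=A_5\times A_5$}

Again $E$ preserves a quadric $\Sigma$. Passing to a subgerbe, we may assume that $G$ preserves the two factors. Then $\bar G=A$, as $A_5$ is its own normalizer in $\PGL_2$. The point of $(\PP^1/A_5)^2$ whose coordinates are the branch points of order $5$ is rational on $\Sigma/E$, a contradiction.

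\subsubsection{$A$ simple}

We show that $E$ is neutral whenever it normalizes an irreducible, non-abelian simple subgroup $A\subseteq\bar G$. By Blichfeldt's classification \cite{Bl}, $A$ is one of $A_5$, $A_6$, $A_7$, $\mathrm{PSp}_4(\FF_3)$, $\mathrm{PSL}_2(\FF_7)$.

For $\mathrm{PSL}_2(\FF_7)$, pass to the normalizer of a Sylow $7$-subgroup of $A$. Under $C_7\rtimes C_3$, the space $V$ is the sum of a line and an irreducible $V_1$ of dimension $3$. The subgerbe preserves both. The induced gerbe of rank $3$ is irreducible, with projective image of order divisible by $7$. It is neutral by Theorem~\ref{thm:BY}, and we conclude by \eqref{eq:fib}.

For the other groups we use two facts from \cite{Atlas}. In $A_7$ and in $\mathrm{PSp}_4(\FF_3)$, the subgroups isomorphic to $A_6$ form one conjugacy class, and they are irreducible. In $A_6$, exactly one of the two classes of subgroups $A_5$ is irreducible. Passing to normalizers, we may thus assume $A=A_5$. Its centralizer is trivial, so $\bar G\subseteq S_5$. If $\bar G=S_5$, we pass to the kernel of $E\to\operatorname{Out}(A_5)$. So we may assume $\bar G=A_5$.

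In both irreducible projective representations of $A_5$ of degree $4$, an element of order $3$ has eigenvalues proportional to $1,1,\zeta_3,\zeta_3^2$. Let $W$ be the sum of its two $1$-dimensional eigenspaces. The normalizer $E'$ of this $C_3$ preserves $W$. Its linear part has image $S_3$ in $\bar G$, and $S_3$ acts faithfully on $\PP(W)$.

Let $E''\subset E'$ be the normalizer of a subgroup $C_2\subset S_3$. The map $\PP(W)/E''\to\PP(W)/E'\simeq\PP^1_k$ has degree $3$, so the conic $\PP(W)/E''$ is split. The linear part of $E''$ is faithful on $W$. By Lemma~\ref{lem:sol}, $E''$ is neutral.

\subsubsection{$A$ is the Heisenberg group}

We use the following classical facts \cite{Do, Pr}. The group $A$ is its own centralizer, and its normalizer acts on it through $\mathrm{Sp}_4(\FF_2)\simeq S_6$. The quotient $\PP^3/A$ is the Igusa quartic in $\PP^4$, embedded anticanonically. The dual hypersurface is the Segre cubic $(\PP^1)^6/\!/\PGL_2$, whose automorphism group is $S_6$.

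It follows that every $k$-form of $\PP^3/A$ is soluble. Indeed, the Gauss map makes it birational to a form of the Segre cubic. This form is dominated by a twist of $\AA^6$ by a homomorphism $\Gamma_k\to S_6$, and such a twist is an affine space.

Let $H\subseteq\tilde H\subseteq S_6$ be the images of $G$ and $E$ for their action on $A$. A lift of $\Gamma_k\to\tilde H/H$ to $\tilde H$ would give a subgerbe with projective linear part $A$, which would be neutral. So there is no such lift.

If $\tilde H$ is not solvable, it is $A_5$, $S_5$, $A_6$ or $S_6$. Then every normal subgroup has a complement, which is impossible. So $\tilde H$ is solvable. By minimality it acts irreducibly on $A$, so it has no non-trivial normal $2$-subgroup. It thus normalizes a subgroup $C_5$, $C_3$ or $C_3^2$, and lies in $C_5\rtimes C_4$ or $C_3^2\rtimes D_4$. Write $\tilde H=L\rtimes B$, with $L\ne1$ elementary abelian of odd order and $B\subseteq D_4$.

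Let $B'$ be the image of $H$ in $B$. The map $\tilde H\to\tilde H/(H\cap L)$ splits by Maschke's theorem, and
\[\tilde H/(H\cap L)=(\tilde H/H)\times_{B/B'}B.\]
Hence $\Gamma_k\to B/B'$ does not lift to $B$. In particular $B'$ has no complement, which forces $B\in\{C_4,D_4\}$ and $|B'|=2$. The obstruction to lifting is a non-zero class in $\H^2(k,\mu_2)\subseteq\br(k)$. It vanishes on $E$, hence over $k(V/E)$. So $E$ is obstructed.

Finally, $B$ contains an element of order $4$. So $L$ is $C_5$ or $C_3^2$, and $B'$ acts on $L$ by inversion. As $H$ is normal, it contains $L$, and $H=L\rtimes C_2$. This completes the proof of Proposition~\ref{prop:irr}, and of Theorem~\ref{thm:A}. \qed

\subsection{Proof of Corollary~\ref{cor:irr}}

By Proposition~\ref{prop:irr}, we may assume that $\bar G/A=H=L\rtimes C_2$ as above. Choose coordinates in which the elements of $A$ are defined over $\QQ$. Let $G^+=\GG_mG$, and let $\tN^+\supseteq\tN$ be its semilinear normalizer. The normalizer of $H$ in $S_6$ is $L\rtimes B$, where $B=C_4$ for $L=C_5$ and $B=D_4$ for $L=C_3^2$. The quotient of $\tN^+$ by the inverse image of $A$ is $(L\rtimes B)\times\Gamma_{k_0}$.

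Under the inverse image of $A$, the space of bilinear forms is a sum of $16$ distinct lines, $10$ symmetric and $6$ alternating. They form a torsor under $\Hom(A,\pm1)$. The group $L$ has odd order and no non-zero fixed vector in $\Hom(A,\pm1)$, so it fixes exactly one line. This is the form mentioned in the introduction. Its multiplier $\nu$ is a semilinear character of $\tN^+$, equal to $t^2$ on scalars.

The abelianization of $\bar G$ has order $2$; let $\epsilon$ be its non-trivial character. Since $-1$ is a commutator in $G^+$, the characters of $G^+$ are the $\nu^c\epsilon^e$ with $e\in\{0,1\}$. Every character of $G$ is a restriction of one of these. As $G^+/G\simeq\GG_m$, we have $G=\ker(\nu^c\epsilon^e)$ with $c\ge1$.

If $e=1$, all characters of $G$ are powers of $\nu$. So $G$ is neutral by Theorem~\ref{thm:A}.

If $e=0$, then $G$ is $\mu_{2c}G_{320}$ or $\mu_{2c}G_{576}$, and $\tN=\tN^+$. By Theorem~\ref{thm:A}, $G$ is neutral if and only if $\epsilon$ extends to $\tN$. After multiplying an extension by a power of $\nu^c$, we may assume that it is trivial on scalars. It then amounts to a semilinear character of $B\times\Gamma_{k_0}$ which is non-trivial on the central involution of $B$. For $D_4$ there is none. For $C_4$ it must send a generator to a Galois-invariant square root of $-1$, so it exists exactly when $\sqrt{-1}\in k_0$. \qed

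\section{Exceptional subgroups}\label{sect:exc}

We prove Theorem~\ref{thm:B}. Recall that the Galois group of $k((t_1))\cdots((t_r))$ is $\hat\ZZ(1)^r\rtimes\Gamma_k$, where $\Gamma_k$ fixes compatible systems of roots of the $t_l$. Write $\epsilon_l(\sigma)\in\{0,1\}$ for the action of an element $\sigma$ on $\sqrt{t_l}$.

\subsection{Type (I)}

Write $K^4=W\otimes U$, with $G\subset\GL(W)$. The elements of $\tN$ are the tensor products $s_W\otimes s_U$ of semilinear maps, with $s_W$ in the semilinear normalizer $\tN_W$ of $G\subset\GL(W)$. We show that $G$ is neutral if and only if
\begin{itemize}
\item[$(*)$] $\bar G$ contains a Klein group $F$ on which every element of $\tN$ acts like conjugation by some element of $\bar G$.
\end{itemize}
Put $u_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $u_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\subsubsection{Necessity}

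Assume that $G$ is neutral. Let $E$ be the generic gerbe of $(G,\tN_W)$, over a field $k$. Since $-1\in G$, the set
\[\{(a\otimes u_1^{\epsilon_1(\sigma)}u_2^{\epsilon_2(\sigma)},\sigma) : (a,\sigma|_{\bar k})\in E\}\]
is a group. It is a $j$-gerbe over $k((t_1))((t_2))$, so it splits.

A splitting maps the generators of $\hat\ZZ(1)^2$ to commuting elements $g_1\otimes u_1$ and $g_2\otimes u_2$, with $g_l\in G$. Then $g_1,g_2$ anticommute, so their images generate a Klein group $F\subseteq\bar G$. On $\Gamma_k$, the splitting gives a section of $E$ which conjugates $g_l\otimes u_l$ to an odd power of itself. This section centralizes $F$.

Hence $E$ preserves the $\bar G$-conjugacy class of the embedding $F\to\bar G$. By Proposition~\ref{prop:generic}(1), so does $\tN_W$. This is $(*)$.

\subsubsection{Sufficiency}

Assume $(*)$, and let $E$ be any $j$-gerbe. Passing to a subgerbe, we may assume that $E$ centralizes $F$. Choose a basis of $W$ in which $F=\langle u_1,u_2\rangle$. As $F$ is its own centralizer in $\PGL_2$, each $s\in E$ acts on $\PP(W)$ as $\phi_W(s)\sigma_s$ for a homomorphism $\phi_W:E\to F$. On the linear part, $\phi_W$ is surjective and its kernel consists of scalars.

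The linear part acts trivially on $\PP(U)$, so $\PP(U)/E$ is a conic. Every conic comes from a quaternion algebra $(a,b)$, so it is a twist of $\PP^1$ by a homomorphism $\phi_U:\Gamma_k\to F$. In a suitable basis of $U$, each $s$ therefore acts on $\PP(U)$ as $\phi_U(\sigma_s)\sigma_s$.

The elements with $\phi_W(s)=\phi_U(\sigma_s)$ form a subgerbe with scalar linear part. Since $u_1,u_2$ are orthogonal matrices, it fixes the point $[e_1\otimes e_1+e_2\otimes e_2]$ of $\PP(V)$. It is neutral by Lemma~\ref{lem:sol}.

\subsubsection{The list}

The group $S_4$ has only inner automorphisms, so it satisfies $(*)$. A dihedral group of order not divisible by $4$ contains no Klein group. For $A_4$ and the other dihedral groups, an automorphism agrees on a Klein subgroup with an inner one exactly when it is trivial on the abelianization.

For $A_5$, this happens exactly when the automorphism is inner. The two classes of elements of order $5$ are distinguished by $\operatorname{tr}^2/\det=(3\pm\sqrt5)/2$. So $s\in\tN$ induces an inner automorphism if and only if $\sigma_s$ fixes $\sqrt5$.

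\subsection{Type (II)}

Write $Z=Z_{m,n}$. We have $u^2\in Z$ and
\[uZ=\{(t_1,t_2) : (t_1t_2)^m=1,\ (t_1/t_2)^n=-1\}.\]
This set contains no scalar, and it is stable under conjugation by $\tN$.

For $y\in uG$ and $s\in\tN$, let $s*y$ be the operator which, for each $\lambda$, acts as $\lambda$ on the image under $s$ of the $\lambda$-eigenspace of $y$. It is an odd power of $sys^{-1}$, so it lies in $uG$. This defines an action of $\tN$ on $uG$, trivial on $N^\circ=\GG_m^2$. The stabilizer of $y$ is $\tC_y$.

\subsubsection{Necessity}

Assume that $G$ is neutral. Let $E$ be the generic gerbe of $(G,\tN)$, over a field $k$. The set
\[\{(u^{\epsilon_1(\sigma)}a,\sigma) : (a,\sigma|_{\bar k})\in E\}\]
is a $j$-gerbe over $k((t_1))$, so it splits. A splitting maps a generator of $\hat\ZZ(1)$ to some $y\in uG$. On $\Gamma_k$, it gives a section of $E$ which conjugates $y$ to its power by the cyclotomic character. This means that the section preserves each eigenspace of $y$.

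Hence $E$ preserves the $G$-orbit of $y$. By Proposition~\ref{prop:generic}(1), so does $\tN$, that is, $\tN=G\tC_y$. Then $\tC_y/(G\cap\tC_y)=\tN/G$, so the stabilizer of $y$ in $E$ is a generic gerbe of the pair $(G\cap\tC_y,\tC_y)$. It contains our section, so it is neutral. By Proposition~\ref{prop:generic}(3), the pair has the extension property.

\subsubsection{Sufficiency}

Let $y$ be as in the theorem. Some element of $\tC_y$ exchanges $W_1$ and $W_2$, so $y$ has the same eigenvalues on both. It is not scalar, because $uG\cap\GG_m^2=uZ$. So it has two eigenspaces, each of dimension $2$.

Let $E$ be a $j$-gerbe. The stabilizer of $y$ in $E$ is a subgerbe, and it is a gerbe of the pair $(G\cap\tC_y,\tC_y)$. It is unobstructed by Proposition~\ref{prop:generic}(2), and good by Corollary~\ref{cor:split}. So it is neutral. \qed

\section{Dimension $3$ in positive characteristic}\label{sect:p}

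We prove Theorem~\ref{thm:C}. The implication $(2)\Rightarrow(1)$ is part of Proposition~\ref{prop:generic}. We will use that the groups of type (ii) are the diagonal groups with lattice
\begin{equation}\label{eq:ii}
\Lambda=\ZZ(n,-n,0)\oplus\ZZ(m,m,-2m)\oplus\ZZ(c_1,c_1,c_2).
\end{equation}

\subsection{$(1)\Rightarrow(3)$ when $p\nmid|G|$}\label{sect:tame}

Let $E$ be a non-neutral $j$-gerbe over $k$. We lift it to characteristic $0$. Let $\mathcal O$ be a Cohen ring of $k$, with fraction field $F$.

The representation $V$ descends to a finite Galois extension $k_1/k$. It becomes a module over a skew group ring $k_1\rtimes E_1$, where $E_1$ is an extension of $\operatorname{Gal}(k_1/k)$ by $G$. This ring is semisimple, since $p\nmid|G|$. So the module is projective, and lifts to $\mathcal O_1\rtimes E_1$, where $\mathcal O_1/\mathcal O$ is unramified with residue field $k_1$. Thus $E\times_{\Gamma_k}\Gamma_F$ is a gerbe of rank $3$ over $F$, whose linear part lifts $G$.

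A splitting of this gerbe is a lift $\Gamma_F\to E$. It would kill wild inertia, as $p\nmid|G|$. The tame quotient of $\Gamma_F$ splits over $\Gamma_k$, so $E$ would be neutral. Hence the lifted gerbe is not neutral, and its group appears in Theorem~\ref{thm:BY} for the base field $F$. In type (iv) we have $\zeta_3\notin F$, so $\zeta_3\notin k$ by Hensel's lemma.

\subsection{$(1)\Rightarrow(3)$ when $p\mid|G|$}

Let $E$ be a non-neutral $j$-gerbe over $k$. Since $\operatorname{cd}_p\Gamma_k\le1$, every extension of $\Gamma_k$ by a finite $p$-group splits \cite[I.3.4, II.2.2]{SeG}. So a gerbe is neutral as soon as its quotient by a normal $p$-subgroup of the linear part is.

In particular, a gerbe stabilizing a complete flag of $V$ is neutral: apply \S\ref{sect:diag} to the associated graded representation. It follows that neither $\tN$ nor any subgerbe of $E$ stabilizes a complete flag.

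\subsubsection{The Sylow subgroup and its normalizer}

Let $P$ be a Sylow $p$-subgroup of $G$, and $E'$ its normalizer in $E$. The subspaces $V^P$ and $[P,V]=\sum_{g\in P}(g-1)V$ are proper, non-zero and $E'$-stable. If their dimensions differ, they form a complete flag, because $[P,V]$ contains a fixed vector. So they have the same dimension. After replacing $V$ with its dual if necessary, this dimension is $2$. Then $W=V^P=[P,V]$ is a plane. With $L=V/W$, the group $P$ is a spanning subgroup of $\Hom(L,W)$.

The gerbe $E'/P$ is not neutral, and its linear part $D$ is tame and faithful on $W\oplus L$. By \S\ref{sect:tame}, the reducible group $D$ is abelian. So $E'$ permutes two eigenlines of $D$ spanning $W$.

By \S\ref{sect:diag}, the lattice $\Lambda$ of $D$ is not a permutation lattice. Hence $E'$ exchanges the two lines, and $\Lambda$ is the direct sum of the sign lattice and of its invariants. This is \eqref{eq:ii}. So $D$ is of type (ii). Its order is even, so $p\neq2$.

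\subsubsection{$P$ is normal}

Suppose that $P'\ne P$ is another Sylow subgroup, with fixed plane $W'$. Then $W'\ne W$, since otherwise $H=\langle P,P'\rangle$ would be a $p$-group.

The group $H$ fixes the line $\ell=W\cap W'$ pointwise, and maps to $\SL(V/\ell)$. The kernel is a normal $p$-subgroup of $H$. It lies in $P\cap P'$, so it fixes $W+W'=V$ and is trivial.

Thus $H$ is an irreducible subgroup of $\SL_2$ generated by $p$-elements. By Dickson's classification it has even order, so it contains the central involution $-1$ of $\SL(V/\ell)$. The $(-1)$-eigenspace of this involution in $V$ is an $H$-stable complement of $\ell$. It must contain $[P,V]=W\supset\ell$, which is absurd.

So $P$ is normal, and $G=P\rtimes D$ by the Schur--Zassenhaus theorem. By Maschke's theorem, $D$ preserves a complement of $W$. Hence $G$ has the required form.

\subsection{$(3)\Rightarrow(2)$ for tame groups}

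In type (i), we have $\Lambda=\bar\Lambda\oplus\ZZ(c,c,c)$. This lattice is stable under the cyclic permutation of the coordinates because $n\mid d^2-d+1$, and $\H^1(C_3,\bar\Lambda)=\ZZ/3$. In type (ii), \eqref{eq:ii} shows that $\H^1(\langle(12)\rangle,\Lambda)\ne0$. In both cases Lemma~\ref{lem:H1} applies.

For types (iii) and (iv), we use the quaternion group $\langle J,J'\rangle\subset\SL_3(\ZZ[\zeta_3,1/3])$ of \cite[\S5.5.1]{BY}. It normalizes $G$. The elements $J^2$ and $J$ generate $H_2/H_1$ and $H_3/H_1$, and $\zeta_3\mapsto\zeta_3^{-1}$ maps $J'$ to $J'J$.

The quadratic character of $H_2$, or of $H_3$, is $\tN$-invariant. Suppose that $\chi$ extends it. In type (iii), $\chi(J^2)=-1$, although $J^2$ is a commutator in $N$. In type (iv), $\chi(J')=\pm1$ is Galois invariant. So $\chi(J'J)=\chi(J')$, although $\chi(J)=-1$.

\subsection{$(3)\Rightarrow(2)$ for $G=P\rtimes D$}

The extension property is invariant under duality, so we may assume $G=P\rtimes D$. Then $\tN$ preserves the plane $W$ fixed by $P$, and no line of $W$. Put $L=K^3/W$, and regard $P$ as a subgroup of $\Hom(L,W)\simeq W$. It spans $W$.

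By \eqref{eq:ii}, the two eigencharacters of $G$ on $W$ have the same $n$-th power $\psi$. So $\psi$ is $\tN$-invariant. The element $h=\diag(\zeta_{2n},\zeta_{2n}^{-1},1)\in D$ satisfies $\psi(h)=-1$. Suppose that $\psi$ extends to a semilinear character $\chi$ of $\tN$.

Let $R$ be the ring of $K$-linear endomorphisms of $W$ which commute with $D$ and map $P$ to itself. It is finite, and normalized by $\tN$. It is semisimple, since a non-zero radical would determine an $\tN$-stable line of $W$.

We embed $R^*$ in $N$ by $r\mapsto\diag(r,1)$, so that $h\in R^*$. This embedding is $\tN$-equivariant up to unipotent elements. These have $p$-power order, so $\chi$ kills them. Hence
\begin{equation}\label{eq:chi}
\chi(srs^{-1})=\sigma_s(\chi(r))\qquad(s\in\tN,\ r\in R^*).
\end{equation}
If $n>1$, then $R$ is diagonal and not scalar. There are three cases.

\subsubsection{$R$ is not commutative}

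Then $n=1$ and $R\simeq\mathrm M_2(\FF_q)$. The element $h=-1$ is a commutator in $R^*$, so $\chi(h)=1$, a contradiction.

\subsubsection{$R$ is commutative and not scalar}

Then $R$ has two eigenlines, which some $s\in\tN$ exchanges. Conjugation by $s$ maps $\diag(r_1,r_2)$ to $\diag(\sigma_sr_2,\sigma_sr_1)$. On any finite field, $\sigma_s$ is a power of Frobenius. So the exchange $\iota$ of the two entries preserves $R$, and \eqref{eq:chi} gives $\chi(\iota r)=\chi(r)$.

The ring $R$ is quadratic \'etale over the field $R^\iota$, and $h\,\iota(h)=1$. By Hilbert's theorem 90, $h=\iota(r)/r$ for some $r\in R^*$. Again $\chi(h)=1$, a contradiction.

\subsubsection{$R$ is scalar}

Then $n=1$, and $N$ acts on $\Hom(L,W)$ by a character $\omega:N\to R^*$. Let $\chi_L$ be the character of $N$ on $L$. The map $(\omega,\chi_L):N\to R^*\times\GG_m$ is a split surjection with unipotent kernel. So $\chi|_N=\omega^a\chi_L^b$, and $a$ is odd because $\chi(h)=-1$.

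The lines $L$ and $\det\Hom(L,W)$ extend $\chi_L$ and $\omega^2$ to $\tN$. Hence $\omega$ extends as well. Twisting $\Hom(L,W)$ by the inverse of this extension gives a semilinear representation of $\tN/N=\Gamma_{k_0}$. By Hilbert's theorem 90, it has a non-zero invariant vector. So $\tN$ stabilizes a line of $W$, a contradiction. This completes the proof of Theorem~\ref{thm:C}. \qed

\end{document}
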